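\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sst}{\refstepcounter{subsection}\par\bigskip\textbf{\thesubsection.} }
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\bt}{\mathfrak{b}}
\newcommand{\nt}{\mathfrak{n}}
\newcommand{\htt}{\mathfrak{h}}
\newcommand{\ot}{\mathfrak{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
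\DeclareMathOperator{\height}{ht}

\title{Second order tangent cones to Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and the main results}

\sst Fix a complex reductive group $G$, a Borel subgroup $B$ and a maximal torus $T\subseteq B$. Write $W$ for the Weyl group, $l$ for its length function and $\leq$ for the Bruhat order. For $w\in W$, the Schubert variety $X_w$ is the closure of $BwB/B$ in $\F=G/B$. It contains the point $p=eB$, and its tangent cone there is the subscheme
$$C_w=\Spec\operatorname{gr}\mathcal O_{p,X_w}\subseteq T_p\F.$$
The underlying variety is denoted by $C_w^{\red}$. We ask how much of $X_w$ near $p$ one must know in order to recover $w$. The computations in \cite{EP} led to the following prediction.

\begin{conjecture}[A.N. Panov]\label{conj}
Distinct involutions $w_1,w_2\in W$ satisfy $C_{w_1}\neq C_{w_2}$.
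\end{conjecture}

Eliseev and Ignatyev \cite{EI} proved this in types $A_n$, $F_4$, $G_2$. Bochkarev, Ignatyev and Shevchenko \cite{BIS} proved it in types $B_n$, $C_n$, and obtained the version for reduced cones in types $A_n$, $C_n$. Ignatyev and Shevchenko treated certain pairs of involutions in types $D_n$ \cite{IS1} and $E_6$, $E_7$, $E_8$ \cite{IS2}. Recently Bondar and Ignatev \cite{BI} settled the affine type $A$.

All these results concern involutions, and this hypothesis cannot simply be dropped. One has $C_w=C_{w^{-1}}$, all Coxeter elements share one tangent cone, and Fuchs, Kirillov, Morier-Genoud and Ovsienko \cite{FKMO} found many further coincidences in type $A_n$. On the other hand, Gilboa and Lapid \cite{GL} showed that a permutation $w$ with smooth $X_w$ can be recovered from the transpositions and $3$-cycles below it.

We show that \emph{one further order of approximation separates all Schubert varieties}, with no hypothesis on the elements, the singularities or the type.

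Let $K=\bigcup_m\C((t^{1/m}))$ be the field of Puiseux series, with valuation $\ord$ and valuation ring $\ot$. The order of a vector is the least order of its coordinates. Let $X$ be a subvariety of a smooth variety, and choose coordinates centred at a point $q\in X$. An \emph{arc on $X$ at $q$} is a $K$-point $\gamma$ of $X$ with $\ord\gamma\geq1$. Its \emph{tangent vector} is the coefficient of $t$. For real $s\geq1$, two arcs have the same \emph{$s$-jet} if $\ord(\gamma-\gamma')>s$. A morphism of germs cannot decrease $\ord(\gamma-\gamma')$, so the choice of coordinates does not matter.

\begin{definition}
The \emph{tangent cone of order $s$} to $X_w$ at $q$ is the set $C^{(s)}_{w,q}$ of $s$-jets of arcs on $X_w$ at $q$. We put $C^{(s)}_w=C^{(s)}_{w,p}$.
\end{definition}

Thus $C^{(1)}_w=C_w^{\red}$. The definition is an algebraic counterpart of the $s$-equivalence of sets studied in \cite{FFW}. Our main result is the following.

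\begin{theorem}\label{th:main}
Let $w_1\neq w_2$ be arbitrary elements of $W$. Then $C^{(2)}_{w_1}\neq C^{(2)}_{w_2}$. More generally, let $G$ be a reductive group or a symmetrizable Kac--Moody group, and let $X_{w_1}\neq X_{w_2}$ be Schubert varieties in a partial flag variety $G/P$. Then $C^{(2)}_{w_1,q}\neq C^{(2)}_{w_2,q}$ at every point $q\in X_{w_1}\cap X_{w_2}$.
\end{theorem}

In fact a single $2$-jet is enough, and it may be chosen on any irreducible component of the cone.

\begin{theorem}\label{th:jet}
In the general setting of Theorem~\ref{th:main}, let $q\in X_w$. There is a dense open subset $C^\circ\subseteq C^{(1)}_{w,q}$ with the following property. Let $\gamma$ be an arc on $X_w$ at $q$ with tangent vector in $C^\circ$, and let $\gamma'$ be an arc at $q$ on a Schubert variety $X_{w'}\neq X_w$ with $\dim X_{w'}\leq\dim X_w$. Then
$$\ord(\gamma-\gamma')\leq2.$$
\end{theorem}

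The remaining statements are for reductive $G$ and $\F=G/B$. The order $2$ is optimal, and the involutions are exactly the elements for which the usual tangent cone suffices.

\begin{theorem}\label{th:sharp}
\textup{i)} If simple reflections $s_i$, $s_j$ do not commute, then $C^{(s)}_{s_is_j}=C^{(s)}_{s_js_i}$ for all $s<2$.

\textup{ii)} The scheme $C_w$ differs from all $C_v$, $v\in W\setminus\{w\}$, if and only if $w^2=e$.
\end{theorem}

So if $w_1\neq w_2$ have the same tangent cone, then neither of them is an involution, and the two varieties separate at second order. This contains \cite[Theorem 1.2]{BIS} and Conjecture~\ref{conj}.

There is also a version for schemes. Identify a neighbourhood of $p$ with the opposite nilradical $\nt^-$ by $z\mapsto\exp(z)p$. Rescaling $X_w$ by $\eps^{-1}$ gives a flat family over the $\eps$-line with zero fibre $C_w$. Let $D^m_w$ be its restriction to $\Spec\C[\eps]/(\eps^{m+1})$, so that $D^0_w=C_w$. For an involution, $D^1_w$ is the trivial deformation of $C_w$ (Subsection~\ref{sst:inv}). Hence Conjecture~\ref{conj} says precisely that $D^1_w$ separates involutions.

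\begin{theorem}\label{th:scheme}
Suppose that $C_{w_1}$ has an irreducible component of multiplicity $m$ and that $D^m_{w_1}=D^m_{w_2}$. Then $w_1=w_2$. In type $A_n$ one can always take $m=1$, so $D^1_w$ separates all permutations.
\end{theorem}

We do not know whether $D^1_w$ separates all elements in the other types, or whether Theorem~\ref{th:main} holds without symmetrizability. We also do not classify the coincidences $C_{w_1}=C_{w_2}$. Examples~\ref{ex:conj} and~\ref{ex:pillar} show that two conjectures about them, from \cite{EP} and \cite{FKMO}, fail already in $S_6$.

The rest of this Section fixes notation and recalls our main tool, Kostant's quadratic equations. In Section~\ref{sect:red} we deduce from them a lower bound for the distance between points of two Schubert cells (Proposition~\ref{prop:key}) and prove Theorems~\ref{th:main} and~\ref{th:jet}. Section~\ref{sect:nonred} contains the proofs of Theorems~\ref{th:sharp} and~\ref{th:scheme}, followed by the examples.

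\sst\label{sst:tool} The flag varieties of a reductive group depend only on its root system. So it is enough to consider a symmetrizable Kac--Moody algebra $\gt=\nt^-\oplus\htt\oplus\nt$, possibly finite-dimensional, and its group $G$; see \cite{Ku2} for the facts used below. Put $\bt=\htt\oplus\nt$, and extend each $\mu\in\htt^*$ to $\bt$ by zero on $\nt$. Let $(\,,)$ be the invariant form, normalized so that $(\alpha,\alpha)>0$ for simple roots $\alpha$.

Choose a dominant integral weight $\lambda$ such that $P$ is the stabilizer of the highest weight line $\C v_\lambda$ in the irreducible module $V=V(\lambda)$. Then $G/P\subseteq\PP(V)$. We index Schubert varieties by minimal coset representatives $w$, so that $\dim X_w=l(w)$ and $w\mapsto w\lambda$ is injective. If $v_{w\lambda}$ is an extremal vector, the Demazure module $V_w=U(\bt)v_{w\lambda}$ is finite-dimensional and $X_w\subseteq\PP(V_w)$.

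Let $\Delta_w$ be the linear form on $V$ that equals $1$ on $v_{w\lambda}$ and vanishes on the other weight spaces. Since $w\lambda$ is the lowest weight of $V_w$,
\begin{equation}\label{eq:semi}
\Delta_w(\xi x)=(w\lambda)(\xi)\,\Delta_w(x)\qquad(\xi\in\bt,\ x\in V_w).
\end{equation}
The set $X_w\cap\{\Delta_w\neq0\}$ is the open Schubert cell. In particular, it is smooth.

Let $\{h_k\}$, $\{h^k\}$ be dual bases of $\htt$. Let $\{e_j\}$ be a basis of $\nt$ consisting of root vectors, and $\{e^j\}$ the dual basis of $\nt^-$. Every $x$ in the affine cone over $G/P$ satisfies \emph{Kostant's equations}
\begin{equation}\label{eq:Kostant}
\sum_kh_kx\otimes h^kx+\sum_j\bigl(e_jx\otimes e^jx+e^jx\otimes e_jx\bigr)=(\lambda,\lambda)\,x\otimes x
\end{equation}
(see \cite{PK} for the Kac--Moody case). Indeed, the Casimir operator on the left commutes with $G$, and the equality is clear for $x=v_\lambda$. Only finitely many $e_j$ act nontrivially on $V_w$. So on the cone over $X_w$ the equality (\ref{eq:Kostant}) is a polynomial identity, and it holds for $K$-points too.

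\begin{lemma}\label{lem:const}
If $w_1\lambda\neq w_2\lambda$, then $(w_1\lambda,w_2\lambda)\neq(\lambda,\lambda)$.
\end{lemma}

\begin{proof}
Put $u=w_1^{-1}w_2$ and write $\lambda-u\lambda=\sum n_i\alpha_i$ with simple roots $\alpha_i$ and $n_i\geq0$. Then
$$(\lambda,\lambda)-(w_1\lambda,w_2\lambda)=\sum n_i(\lambda,\alpha_i),$$
and all terms are non-negative. Suppose they all vanish. Then $\gt_{-\alpha_i}v_\lambda=0$ whenever $n_i>0$. But $v_{u\lambda}$ is obtained from $v_\lambda$ by applying these root spaces, so $u\lambda=\lambda$.
\end{proof}

\sst\label{sst:family} We recall the deformation to the tangent cone (see \cite[Chapter 5]{Fu}). Let $Y\subseteq\C^N$ be an irreducible closed subvariety of dimension $d$ containing the origin. Let $\wt Y\subseteq\C^N\times\C$ be the closure of
$$\{(z,\eps)\mid\eps\neq0,\ \eps z\in Y\}.$$
It is irreducible of dimension $d+1$ and flat over the $\eps$-line. Its zero fibre is the tangent cone to $Y$, which has pure dimension $d$.

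The map $\gamma\mapsto(\gamma/t,t)$ identifies arcs on $Y$ at the origin with $\ot$-points of $\wt Y$ at which $\eps=t$. Every point of the zero fibre lies on an irreducible curve in $\wt Y$ that is not contained in this fibre. Normalizing the curve, we see that every point of the tangent cone is the tangent vector of an arc. This justifies the equality $C^{(1)}_w=C_w^{\red}$.

\section{All types, reduced case}\label{sect:red}

\sst Throughout this Section we use the setting of Subsection~\ref{sst:tool}. We fix a finite sum $M$ of Demazure modules, large enough for $\PP(M)$ to contain all Schubert varieties under consideration, and put $M_K=M\otimes K$. The order of a $K$-linear form or operator on $M_K$ is the least order of its entries in a basis of $M$.

\begin{definition}
Let $x\in M_K$ be a point of the affine cone over $X_w$. A $K$-linear form $\varphi$ on $M_K$ is \emph{adapted} to $(w,x)$ if
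$$\varphi(x)=1\qquad\text{and}\qquad\varphi(\xi x)=(w\lambda)(\xi)\quad\text{for all }\xi\in\bt.$$
\end{definition}

For instance, $\Delta_w/\Delta_w(x)$ is adapted whenever it is defined. Its pole can be of very high order, and in Subsection~\ref{sst:gradient} we find a better choice. The next inequality is the heart of the proof.

\begin{proposition}\label{prop:key}
Let $X_{w_1}\neq X_{w_2}$. For $i=1,2$, let $x_i$ be a $K$-point of the cone over $X_{w_i}$ with $\ord x_i=0$, and let $\varphi_i$ be adapted to $(w_i,x_i)$. Then
$$\ord(x_1-x_2)\leq-\ord\varphi_1-\ord\varphi_2.$$
\end{proposition}

\begin{proof}
Put $\mu_i=w_i\lambda$. Extend $\varphi_1$ to $V\otimes K$ by zero on a complex subspace complementary to $M$. Apply $\varphi_1\otimes\mathrm{id}$ to (\ref{eq:Kostant}) with $x=x_1$. Since $\varphi_1(x_1)=1$, $\varphi_1(h_kx_1)=\mu_1(h_k)$ and $\varphi_1(e_jx_1)=0$, we get
$$\eta x_1=(\lambda,\lambda)x_1,\qquad\text{where}\quad
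\eta=\sum_k\mu_1(h_k)h^k+\sum_j\varphi_1(e^jx_1)\,e_j\in\bt\otimes K.$$
Here $j$ runs over the finitely many indices with $e_jM\neq0$.

Let $A$ be the operator $\eta-(\lambda,\lambda)$ on $M_K$, so that $Ax_1=0$. The coefficients $\varphi_1(e^jx_1)$ have order at least $\ord\varphi_1$. The other coefficients are constants, and $\ord\varphi_1\leq0$ because $\varphi_1(x_1)=1$. Hence $\ord A\geq\ord\varphi_1$.

As $\varphi_2$ is adapted to $(w_2,x_2)$,
$$\varphi_2\bigl(A(x_2-x_1)\bigr)=\varphi_2(Ax_2)=\mu_2(\eta)-(\lambda,\lambda)=(\mu_1,\mu_2)-(\lambda,\lambda).$$
By Lemma~\ref{lem:const} this is a nonzero complex number, so its order is $0$. Therefore
$$0\geq\ord\varphi_2+\ord\varphi_1+\ord(x_2-x_1).\qedhere$$
\end{proof}

\begin{remark}
The computation was suggested by the well-known commutation rule for extremal matrix coefficients of quantum groups, see \cite{Jo}. Its classical limit says that $\Delta_w$ is a normal element for the standard Poisson bracket on the cone over $X_w$.
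\end{remark}

\sst\label{sst:gradient} We now show that along a general arc there is an adapted form with at most a simple pole. The tangent cone may be reducible or non-reduced, so we work on the normalization of the family from Subsection~\ref{sst:family}.

\begin{lemma}\label{lem:log}
Let $Y\subseteq\C^N$ be an irreducible closed subvariety of dimension $d$ containing the origin. Let $f$ be a nonzero regular function on $Y$ such that $Y\setminus\{f=0\}$ is smooth. There is a closed subset $\Sigma$ of the tangent cone, with $\dim\Sigma<d$, having the following property. If $\gamma$ is an arc on $Y$ at the origin whose tangent vector is not in $\Sigma$, then $f(\gamma)\neq0$, and there is a linear form $a$ on $K^N$ such that
$$\ord a\geq-1\qquad\text{and}\qquad a(\zeta)=\frac{d_\gamma f(\zeta)}{f(\gamma)}\quad\text{for all }\zeta\in T_\gamma Y.$$
\end{lemma}

\begin{proof}
Let $Z$ be the normalization of $\wt Y$. We regard $z$, $\eps$ and $F=f(\eps z)$ as functions on $Z$; note that $F\neq0$. Let $E\subset Z$ be the set $\{\eps=0\}$ with its reduced structure. It has pure dimension $d$, and $z$ restricts to a finite map from $E$ to the tangent cone. Let $E'$ be the closure of the set of points $y\in E$ satisfying at least one of the following conditions:
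\begin{itemize}
\item $Z$ or $E$ is singular at $y$;
\item the map $z\colon E\to\C^N$ is not an immersion at $y$;
\item $y$ lies on a component of $\{F=0\}$ that is not contained in $E$.
\end{itemize}
A normal variety is smooth in codimension one, and a finite map in characteristic zero is generically an immersion. Hence $\dim E'<d$. Put $\Sigma=z(E')$.

Let the tangent vector of $\gamma$ be outside $\Sigma$. Since $K$ is algebraically closed and $Z\to\wt Y$ is finite and surjective, $(\gamma/t,t)$ lifts to an $\ot$-point $\delta$ of $Z$. Its centre $y$ belongs to $E\setminus E'$. Choose formal coordinates $\tau,u_1,\ldots,u_d$ on $Z$ at $y$ such that $E=\{\tau=0\}$. Both $\eps$ and $F$ are powers of $\tau$ times units. After multiplying $\tau$ by a unit, we may assume that
$$\eps=\tau^r,\qquad F=\tau^kF_0,\qquad F_0(y)\neq0.$$
In particular $f(\gamma)=F(\delta)\neq0$. So $\gamma$ is a smooth point of $Y$, and $\dim T_\gamma Y=d$.

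Put $\zeta_i=(\partial z/\partial u_i)(\delta)\in\ot^N$ for $1\leq i\leq d$. The residues of these vectors in $\C^N$ are linearly independent, because $z|_E$ is an immersion at $y$. For any polynomial $g$ we have
$$\frac{\partial g(\eps z)}{\partial u_i}(\delta)=t\,d_\gamma g(\zeta_i),$$
since $\eps$ does not depend on $u_i$. Taking $g$ in the ideal of $Y$, we see that the $\zeta_i$ lie in $T_\gamma Y$, and so form a basis of it. Taking $g=f$, we get
$$t\,\frac{d_\gamma f(\zeta_i)}{f(\gamma)}=\frac{\partial F_0/\partial u_i}{F_0}(\delta)\in\ot.$$
Complete $\zeta_1,\ldots,\zeta_d$ to an $\ot$-basis of $\ot^N$. Define $a$ by the required formula on the $\zeta_i$ and by zero on the added vectors. Then $\ord a\geq-1$.
\end{proof}

Fix $q\in\PP(M)$ and a linear form $\psi$ on $M$ that does not vanish at $q$. We identify the affine chart $\{\psi\neq0\}$ with the hyperplane $\{\psi=1\}\subset M$. An arc $\gamma$ at $q$ then becomes a vector $x_\gamma\in M_K$ of order $0$, and $\ord(\gamma-\gamma')=\ord(x_\gamma-x_{\gamma'})$.

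\begin{lemma}\label{lem:adapted}
Let $q\in X_w$. There is a closed subset $\Sigma_w\subseteq C^{(1)}_{w,q}$ with $\dim\Sigma_w<l(w)$ such that, for every arc $\gamma$ on $X_w$ at $q$ with tangent vector outside $\Sigma_w$, some form $\varphi$ adapted to $(w,x_\gamma)$ satisfies $\ord\varphi\geq-1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:log} to $Y=X_w\cap\{\psi=1\}$, with $q$ as the origin, and to $f=\Delta_w|_Y$. It gives the set $\Sigma_w$ and a form $a$ on $(\ker\psi)\otimes K$. Write $x=x_\gamma$ and put
$$\varphi(v)=\psi(v)+a\bigl(v-\psi(v)x\bigr),\qquad v\in M_K.$$
Then $\ord\varphi\geq-1$ and $\varphi(x)=1$.

The tangent space at $x$ to the cone over $X_w$ is $Kx\oplus T_\gamma Y$. On both summands $\varphi$ coincides with $\Delta_w/\Delta_w(x)$. The cone is $B$-stable, so this tangent space contains $\xi x$ for every $\xi\in\bt$. By (\ref{eq:semi}), $\varphi(\xi x)=(w\lambda)(\xi)$.
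\end{proof}

\sst We can now prove the two main theorems.

\begin{proof}[Proof of Theorem~\ref{th:jet}]
Only finitely many Schubert varieties $X_u$ satisfy $q\in X_u$ and $l(u)\leq l(w)$. Choose $M$ so that $\PP(M)$ contains all of them, and put
$$C^\circ=C^{(1)}_{w,q}\setminus\bigcup_u\Sigma_u.$$
The cone $C^{(1)}_{w,q}$ has pure dimension $l(w)$, while $\dim\Sigma_u<l(u)\leq l(w)$. So $C^\circ$ is open and dense.

Let $\gamma$ and $\gamma'$ be as in the statement. If their tangent vectors differ, then $\ord(\gamma-\gamma')=1$. Otherwise the common tangent vector lies outside $\Sigma_w\cup\Sigma_{w'}$. Lemma~\ref{lem:adapted} then provides forms of order at least $-1$ adapted to $(w,x_\gamma)$ and to $(w',x_{\gamma'})$. By Proposition~\ref{prop:key}, $\ord(\gamma-\gamma')\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $\dim X_{w_1}\geq\dim X_{w_2}$. Let $C^\circ$ be given by Theorem~\ref{th:jet} for $w=w_1$. By Subsection~\ref{sst:family}, some arc on $X_{w_1}$ has its tangent vector in $C^\circ$. The $2$-jet of this arc belongs to $C^{(2)}_{w_1,q}$ and not to $C^{(2)}_{w_2,q}$.
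\end{proof}

\section{Finite types, non-reduced case}\label{sect:nonred}

\sst\label{sst:inv} From now on $G$ is reductive and $\F=G/B$. We use the chart $\nt^-\to\F$, $z\mapsto\exp(z)p$, and write $Y_w\subseteq\nt^-$ for the preimage of $X_w$. Thus $z\in Y_w$ if and only if $\exp(z)\in\overline{BwB}$. Inversion in $G$ gives
\begin{equation}\label{eq:inv}
Y_{w^{-1}}=-Y_w.
\end{equation}
The ideal of a tangent cone is homogeneous, so we recover the known equality $C_{w^{-1}}=C_w$.

The ideal of $\wt Y_w$ is generated by the polynomials $\eps^{-k}g(\eps z)$, where $g$ lies in the ideal of $Y_w$ and $k$ is the degree of its lowest term. If $w^2=e$, then by (\ref{eq:inv}) it suffices to take $g$ even or odd. The generators then involve only even powers of $\eps$, and
$$D^1_w=C_w\times\Spec\C[\eps]/(\eps^2),$$
as stated in the Introduction.

For $v,x\in W$, let $d_v(x)\in\C[\htt]$ be the restriction of the $T$-equivariant class of $X_v$ to the fixed point $xB$. We normalize signs so that the coordinate hyperplane of $\nt^-$ corresponding to a positive root $\beta$ has class $\beta$. We use the following standard facts (see \cite{Br}, \cite{Ku1}).
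\begin{itemize}
\item[a)] $d_v(x)=0$ unless $x\leq v$.
\item[b)] $d_v(v)$ is the product of the positive roots $\beta$ with $v^{-1}\beta>0$.
\item[c)] $d_v(x)-d_v(s_\beta x)$ is divisible by $\beta$, for every root $\beta$.
\item[d)] $d_v(e)$ is the equivariant class of the subscheme $C_v\subseteq\nt^-$.
\end{itemize}
Up to sign, $d_v(e)$ is the Kostant--Kumar polynomial used in \cite{EI} and \cite{BIS}.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
i) The varieties $X_{s_is_j}$ and $X_{s_js_i}$ are smooth surfaces. They have the same tangent plane at $p$, spanned by the root spaces of $-\alpha_i$ and $-\alpha_j$. Near $p$ each of them is the graph, over this plane, of a map vanishing to order at least $2$. So every arc on one surface differs from some arc on the other by terms of order at least $2$.

ii) If $w^2\neq e$, then $w^{-1}\neq w$ has the same cone. Now let $w^2=e$. Then $w$ is a product of reflections in mutually orthogonal roots $\beta_1,\ldots,\beta_k$ \cite{Ca}, and $w\beta_i=-\beta_i$. Choose $\rho^\vee\in\htt$ taking the value $1$ on all simple roots, and put $h=\rho^\vee+w\rho^\vee$. For every root $\beta$,
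$$\beta(h)=\height(\beta)+\height(w\beta).$$
In particular $\beta_i(h)=0$ for all $i$. By c), the polynomials $d_v(e)$ and $d_v(w)$ take the same value at $h$, for every $v\in W$. For $v=w$ this value is positive by b).

Suppose that $C_v=C_w$. Then $d_v(e)=d_w(e)$ by d), so $d_v(w)\neq0$, and $w\leq v$ by a). Since $l(v)=\dim C_v=\dim C_w=l(w)$, we get $v=w$.
\end{proof}

\sst Theorem~\ref{th:scheme} follows from the next two Propositions.

\begin{proposition}
If $C_{w_1}$ has an irreducible component $C$ of multiplicity $m$ and $D^m_{w_1}=D^m_{w_2}$, then $w_1=w_2$.
\end{proposition}

\begin{proof}
The assumption implies $C_{w_1}=C_{w_2}$, so both elements have the same length $d$. Let $C^\circ$ be given by Theorem~\ref{th:jet} for $w=w_1$ and $q=p$. Pick a point $c\in C\cap C^\circ$ that lies on no other component, and at which the reduced variety $C$ is smooth and the scheme $C_{w_1}$ is Cohen--Macaulay. A general point of $C$ has these properties.

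Let $L\subseteq\nt^-$ be an affine subspace of codimension $d$ meeting $C$ transversally at $c$. Its equations form a regular sequence on $C_{w_1}$ at $c$. By the associativity formula for multiplicities, the scheme $C_{w_1}\cap L$ has length $m$ at $c$.

Let $A_i$ be the completed local ring of $\wt Y_{w_i}\cap(L\times\C)$ at $(c,0)$. The function $\eps$, followed by the equations of $L$, is a regular sequence on $\wt Y_{w_i}$ at this point. Permuting this sequence, we see that $\eps$ is not a zero divisor in $A_i$. So $A_i$ is a free $\C[[\eps]]$-module of rank $m$. By assumption, $A_1/\eps^{m+1}A_1=A_2/\eps^{m+1}A_2$, compatibly with the coordinates on $\nt^-$.

Put $\eps=t$. Let $z$ be a $K$-point of $A_1$, and let $z_1,\ldots,z_m$ be the $K$-points of $A_2$, listed with multiplicities. Then $tz$ is an arc on $X_{w_1}$ with tangent vector $c$, and the $tz_b$ are arcs on $X_{w_2}$. Choose a complex linear form $g$ on $\nt^-$ such that $\ord g(z-z_b)=\ord(z-z_b)$ for all $b$. Let $\chi_i$ be the characteristic polynomial of multiplication by $g$ on $A_i$. Then $\chi_1\equiv\chi_2\pmod{t^{m+1}}$ and $\chi_1(g(z))=0$. Hence
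$$\sum_{b=1}^m\ord(z-z_b)=\ord\chi_2(g(z))\geq m+1.$$
Therefore $\ord(tz-tz_b)>2$ for some $b$. By Theorem~\ref{th:jet}, $w_1=w_2$.
\end{proof}

\begin{proposition}
For every $w\in S_n$, the cone $C_w$ has a component of multiplicity one.
\end{proposition}

\begin{proof}
Write the positive roots as $t_i-t_j$, $i<j$, and order monomials lexicographically with $t_1>\ldots>t_n$. By d), $d_w(e)=\sum_Cm_C[C]$, where $C$ runs over the components and $m_C$ is the multiplicity of $C$. A Gr\"obner degeneration to coordinate subspaces shows that each class $[C]$ is a nonempty sum of products of positive roots. So its leading coefficient is a positive integer. It is therefore enough to check that $d_w(e)$ has leading coefficient $1$.

Let $w_0$ be the longest permutation. The polynomial $d_w(e)$ is a specialization of a double Schubert polynomial, and the pipe dream formula (see \cite{KM}) gives
$$d_w(e)=\mathfrak S_{w_0w}(t_1,\ldots,t_n;t_n,\ldots,t_1)=\sum_D\prod_{(i,j)\in D}(t_i-t_{n+1-j}).$$
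Here $D$ runs over the reduced pipe dreams of $w_0w$, and $i<n+1-j$ for $(i,j)\in D$. The leading term of the summand of $D$ is $\prod_{(i,j)\in D}t_i$. All reduced pipe dreams are obtained from the top one by chute moves \cite{BB}, and a chute move replaces one factor $t_i$ by $t_{i+1}$. So the largest of these monomials occurs exactly once.
\end{proof}

\sst We end with three examples in type $A$. A flag near $p$ is given by a lower unitriangular matrix $(x_{ij})$ whose first $i$ columns span the subspace $F_i$. We write $(y_{ij})$ for the inverse matrix, so that $y_{ij}+x_{ij}$ has no linear term for $i>j$.

Recall from \cite{FKMO} that $X_w$ is cut out by the conditions
$$\dim(F_i\cap\C^j)\geq\#\{k\leq i\mid w(k)\leq j\}$$
at the \emph{pillars} of $w$. These are the pairs $(i,j)$ with $w(i)\leq j<w(i+1)$ and $w^{-1}(j)\leq i<w^{-1}(j+1)$. For $n=6$ we will use the identity
\begin{equation}\label{eq:six}
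y_{61}+y_{62}x_{21}+y_{63}x_{31}+y_{64}x_{41}+y_{65}x_{51}+x_{61}=0.
\end{equation}

\begin{example}\label{ex:conj}
It is conjectured in \cite{EP} that elements with equal tangent cones are conjugate. Take $w_1=354621$ and $w_2=365214$. Then
$$X_{w_1}=\{F_1\subset\C^3,\ F_3\subset\C^5\},\qquad X_{w_2}=\{F_1\subset\C^3,\ \C^3\subset F_5\}.$$
Near $p$, the first variety is given by $x_{41}=x_{51}=x_{61}=x_{62}=x_{63}=0$. By (\ref{eq:six}), the second is given by $x_{41}=x_{51}=x_{61}=y_{62}=y_{63}=0$. Both are smooth at $p$ with the same tangent space, so $C_{w_1}=C_{w_2}$. (This equality also follows from the main theorem of \cite{FKMO}.) However, the cycle types of $w_1$ and $w_2$ are $(4,2)$ and $(3,3)$.
\end{example}

\begin{example}\label{ex:pillar}
The main conjecture of \cite[Section 2.5]{FKMO} asserts, in particular, that permutations with equal tangent cones have the same number of pillars. Take $w_1=465213$ and $w_2=456312$, both of length $11$. They have two and three pillars respectively:
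$$X_{w_1}=\{F_1\subset\C^4,\ \C^2\subset F_5\},\qquad X_{w_2}=\{F_1\subset\C^4,\ F_2\subset\C^5,\ \C^1\subset F_5\}.$$
By (\ref{eq:six}), the following functions vanish on these varieties:
\begin{align*}
X_{w_1}:&\quad x_{51},\ x_{61},\ y_{62},\ y_{63}x_{31}+y_{64}x_{41};\\
X_{w_2}:&\quad x_{51},\ x_{61},\ x_{62},\ (y_{62}+x_{62})x_{21}+y_{63}x_{31}+y_{64}x_{41}.
\end{align*}
Taking lowest terms, we see that both cones lie in the scheme
$$x_{51}=x_{61}=x_{62}=x_{63}x_{31}+x_{64}x_{41}=0.$$
This scheme is integral of dimension $11$, so both cones are equal to it.
\end{example}

\begin{example}
The condition on dimensions in Theorem~\ref{th:jet} cannot be removed, even if $2$ is replaced by any other constant. In $S_n$, $n\geq3$, let
$$v=(n,1,2,\ldots,n-1),\qquad w=(n-1,n,n-2,\ldots,1)$$
in one-line notation, so that $v\nleq w$. The variety $X_w$ is the hyperplane $x_{n1}=0$. On $X_v$ we have $F_i=\C^{i-1}+F_1$ at a general point, whence $x_{n1}=x_{21}x_{32}\cdots x_{n,n-1}$. Therefore $C^{(s)}_v\subseteq C^{(s)}_w$ for all $s<n-1$. Thus no fixed order detects the Bruhat order in all ranks, although order two always detects equality.
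\end{example}

\begin{thebibliography}{FKMO}

\bibitem[BB]{BB} N. Bergeron, S. Billey. RC-graphs and Schubert polynomials. Experiment. Math. \textbf{2} (1993), 257--269.

\bibitem[BIS]{BIS} M.A. Bochkarev, M.V. Ignatyev, A.A. Shevchenko. Tangent cones to Schubert varieties in types $A_n$, $B_n$ and $C_n$. arXiv:1310.3166.

\bibitem[BI]{BI} S. Bondar, M. Ignatev. Tangent cones to Schubert varieties for Kac--Moody groups. arXiv:2608.16493.

\bibitem[Br]{Br} M. Brion. Equivariant Chow groups for torus actions. Transform. Groups \textbf{2} (1997), 225--267.

\bibitem[Ca]{Ca} R.W. Carter. Conjugacy classes in the Weyl group. Compositio Math. \textbf{25} (1972), 1--59.

\bibitem[EI]{EI} D.Yu. Eliseev, M.V. Ignatyev. Kostant--Kumar polynomials and tangent cones to Schubert varieties for involutions in $A_n$, $F_4$ and $G_2$. arXiv:1210.5740.

\bibitem[EP]{EP} D.Yu. Eliseev, A.N. Panov. Tangent cones of Schubert varieties for $A_n$ of lower rank. arXiv:1109.0399.

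\bibitem[FFW]{FFW} M. Ferrarotti, E. Fortuna, L. Wilson. Local approximation of semialgebraic sets. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002), 1--11.

\bibitem[FKMO]{FKMO} D. Fuchs, A. Kirillov, S. Morier-Genoud, V. Ovsienko. On tangent cones of Schubert varieties. arXiv:1606.07846.

\bibitem[Fu]{Fu} W. Fulton. Intersection theory. 2nd ed., Springer, 1998.

\bibitem[GL]{GL} S. Gilboa, E. Lapid. Some combinatorial results on smooth permutations. arXiv:1912.04725.

\bibitem[IS1]{IS1} M.V. Ignatyev, A.A. Shevchenko. On tangent cones to Schubert varieties in type $D_n$. arXiv:1410.4025.

\bibitem[IS2]{IS2} M.V. Ignatyev, A.A. Shevchenko. On tangent cones to Schubert varieties in type $E$. Commun. Math. \textbf{28} (2020), 179--197.

\bibitem[Jo]{Jo} A. Joseph. Quantum groups and their primitive ideals. Springer, 1995.

\bibitem[KM]{KM} A. Knutson, E. Miller. Gr\"obner geometry of Schubert polynomials. Ann. of Math. \textbf{161} (2005), 1245--1318.

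\bibitem[Ku1]{Ku1} S. Kumar. The nil Hecke ring and singularity of Schubert varieties. Invent. Math. \textbf{123} (1996), 471--506.

\bibitem[Ku2]{Ku2} S. Kumar. Kac--Moody groups, their flag varieties and representation theory. Progr. Math. \textbf{204}, Birkh\"auser, 2002.

\bibitem[PK]{PK} D.H. Peterson, V.G. Kac. Infinite flag varieties and conjugacy theorems. Proc. Nat. Acad. Sci. USA \textbf{80} (1983), 1778--1782.

\end{thebibliography}

\end{document}
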